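\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\sH}{\mathsf H}
\newcommand{\sm}{\mathsf m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

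\title{Stable envelopes and framed cohomological Hall algebras\\ over arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Botta showed that the non-abelian stable envelope $\psi$ carries the stable envelopes of the Nakajima varieties of a quiver $Q$ to the multiplication of the framed cohomological Hall algebra (CoHA). We refine $\psi$ to a morphism $\widehat\psi$, defined over the integers, which is an isomorphism onto an explicit algebra of tuples of polynomials. This holds for every quiver, every generic stability condition, every ring of coefficients and all values of the equivariant parameters, so in particular for ordinary cohomology. The refinement is necessary: for the torus of Botta's theorem, $\psi$ is injective if and only if $Q$ has no loops, and we compute its kernel and image. As a corollary, the stable envelope of a non-zero pure tensor never vanishes, even in ordinary cohomology modulo a prime.
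\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

We identify the algebra of stable envelopes of Nakajima varieties with an explicit algebra of polynomials, with no restriction on the quiver, the coefficients or the equivariant parameters.

\subsubsection{Stable envelopes and the framed CoHA}

Let $Q$ be a finite quiver with vertex set $I$, possibly with loops and multiple arrows. Let $\sH(v,w)$ be the equivariant cohomology of the Nakajima variety $X=X(v,w)$. The stable envelopes of Maulik and Okounkov \cite{MO} give products
\[
\Stab:\sH(v_1,w_1)\otimes\sH(v_2,w_2)\to\sH(v_1+v_2,w_1+w_2).
\]
The twisted framed CoHA $\cP$ consists of symmetric polynomials in the Chern roots, with a shuffle product. The main theorem of \cite{B} asserts that the non-abelian stable envelope $\psi:\sH\to\cP$ of Aganagic and Okounkov \cite{AO} is an injective morphism of algebras. It is stated with complex coefficients, for the torus that acts on the framing and scales the cotangent directions with weight $\hbar$. We call this the \emph{cotangent torus}.

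The theorem does not describe the image, and $\psi$ loses information under specialization. For instance, $\psi$ is divisible by $\hbar^{|v|}$, so it says nothing about ordinary cohomology. If $Q$ has a loop, injectivity fails even for the cotangent torus (Example \ref{ex:loop}). The argument in \cite{B} rests on the identity $\psi(\alpha)|_X=e(\hbar\g)\alpha$, where $\g$ is the gauge Lie algebra, and this Euler class can be a zero divisor. Multiplicativity is not affected.

\subsubsection{The main result}

We work over $R=\Z[\hbar,t_e,a]$, with one weight $t_e$ for each arrow and with framing weights $a$. A multipartition $\lambda$ of $v$ arranges the Chern roots in \emph{strings}
\[
x_b,\ x_b+\hbar,\ \dots,\ x_b+(\lambda_b-1)\hbar,
\]
one for each part $b$. The string $b$ lives at a vertex $i(b)$. We prove that the value $\psi(\alpha)|_\lambda$ on these strings is divisible by an explicit product $C_\lambda$ of integers and linear forms, given in \eqref{eq:C}. We divide \emph{before} specializing, and set
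\[
\widehat\psi(\alpha)=\bigl(\psi(\alpha)|_\lambda/C_\lambda\bigr)_{\lambda}.
\]
The component at the finest multipartition $1^v$ is $\bar\psi=\hbar^{-|v|}\psi$.

For any commutative $R$-algebra $k$, such tuples are multiplied by the rule \eqref{eq:stringproduct}, which cuts each string in two. Let $\cS_k$ be the algebra generated by the tuples that vanish outside $1^v$ and are equal there to a symmetric polynomial times $\prod_{b\ne c,\ i(b)=i(c)}(x_b-x_c+\hbar)$. It has an explicit triangular basis. Let $q_{ij}$ be the number of arrows from $i$ to $j$ in the doubled quiver. For a set $B$ of strings of $\lambda$, put
\begin{equation}\label{eq:d}
d_\lambda(B)=\sum_{b\in B}w_{i(b)}+\sum_{b\in B,\ c\notin B}q_{i(b)i(c)}\min(\lambda_b,\lambda_c),
\end{equation}
and let $\deg_B$ be the degree in $z$ after the substitution $x_b\mapsto x_b+z$ for $b\in B$.

\begin{thm*}[\ref{thm:main}]
For every quiver, generic stability condition and commutative $R$-algebra $k$, the map $\widehat\psi$ is a multiplicative isomorphism from $\sH\otimes_Rk$ onto
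\[
\bigl\{(F_\lambda)\in\cS_k:\ \deg_BF_\lambda<d_\lambda(B)\text{ for all $\lambda$ and all }B\neq\emptyset\bigr\}.
\]
\end{thm*}

The case $k=\Z$, with all parameters zero, is ordinary integral cohomology. The proof also gives a closed formula \eqref{eq:formula} for $\psi$ on tautological classes.

\subsubsection{Applications}

If $k$ is a domain, then $\Stab(\alpha_1\otimes\alpha_2)\ne0$ for all non-zero $\alpha_1,\alpha_2$ (Corollary \ref{cor:domain}). We also determine how much of the cohomology the original map retains.

\begin{thm*}[\ref{thm:kernel}]
Let $k$ be a domain containing $\Q$. At each vertex that carries a loop of weight $0$ or $\hbar$, delete one such loop and replace the gauge group by its maximal torus. Let $X^\flat$ be the resulting Nakajima variety. A tautological class lies in the kernel of $\bar\psi_k$ if and only if it vanishes on $X^\flat$.
\end{thm*}

For the cotangent torus and its subtori we also give equations for the image.

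\subsubsection{Earlier work}

The compatibility of stable envelopes with Hall products has been extended to larger tori \cite{BD}, to elliptic cohomology \cite{BR}, and to critical cohomology and K-theory \cite{COZZ}. Botta and Davison \cite{BD} lift $\psi$ to the rational Borel--Moore homology of the zero fibre of the moment map. They identify the image of this injective lift with BPS cohomology. Jindal and Negu\c t \cite{JN1,JN2} describe BPS cohomology by degree and divisibility conditions. They use rational coefficients, and assume that $\hbar\ne0$ and that no loop has weight in $\Z\hbar$. Together these results give the image of $\psi$ over $\Q$ for sufficiently generic tori. They do not cover integral or modular coefficients, $\hbar=0$, or the cotangent torus of a quiver with loops.

The lattice $\cS$, its generators, the triangularity argument and commutativity modulo $\hbar$ are framed versions of results of \cite{JN2,JN3}, which extend work of Negu\c t on the Jordan quiver. Evaluation on strings is a form of the Finkelberg--Frassek--Tsymbaliuk homomorphism to difference operators, see \cite{Ts}. It is related to Coulomb branches in \cite{JN2} and by Muthiah and Weekes \cite{MW}. At $\hbar=0$ the method goes back to Feigin and Stoyanovsky \cite{FS}. We reprove what we need from these sources. The additional ingredient is an operator $\pi$ that both computes $\psi$ and preserves $\cS$. It makes $\sH$ a direct summand of $\cS$, and this is why the description survives every base change.

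\subsection{Further directions}

For general $k$ we describe $\cS_k$ by a basis, and defining equations valid over every ring remain to be found. We do not compute the kernel of the single component $\bar\psi$ in small positive characteristic. We also do not treat K-theory or elliptic cohomology.

\section{Set-up}

\subsection{Quiver representations}

\subsubsection{}
Let $V,W$ be $I$-graded spaces of dimensions $v,w$, and put $|v|=\sum_iv_i$. Set
\[
N=\bigoplus_{e:j\to i}\Hom(V_j,V_i)\oplus\bigoplus_i\Hom(V_i,W_i),\qquad M=N\oplus\hbar N^\vee .
\]
The group $G=\prod_i GL(V_i)$, with Lie algebra $\g$, acts on $M$ with moment map $\mu:M\to\hbar\g$. A torus $T$ scales the arrow $e$ with weight $t_e$, a basis of $W$ with weights $a_{i,l}$, and the cotangent directions with weight $\hbar$. If $s_{i,p}$ are the Chern roots of $V_i$, the weights of $N$ are $s_{i,p}-s_{j,q}+t_e$ and $a_{i,l}-s_{i,q}$. The cotangent torus is given by $t_e=0$ for all $e$.

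Cohomology has integer coefficients. We put
\[
\Bbbk=\Z[\hbar,t_e],\qquad R=R_w=\Bbbk[a],\qquad \cP(v,w)=H_{T\times G}(M)=R[s]^{\prod_iS_{v_i}}.
\]
Unmarked tensor products are over $\Bbbk$.

\subsubsection{}
Given $(v,w)=(v_1,w_1)+(v_2,w_2)$, we place the first summands of $V$ and $W$ in degree $0$ and the second in degree $1$. This grades $N$, $M$ and $\g$ in degrees $-1,0,1$. The degree $d$ part is written $[d]$, so that $M[-1]=N[-1]\oplus\hbar N[1]^\vee$. The subspace $Z=M[0]\oplus M[1]$ is preserved by the parabolic subgroup $P$ with Lie algebra $\g[0]\oplus\g[1]$.

\subsection{Nakajima quiver varieties}

A stability condition $\theta$ is generic if $\theta\cdot u\ne0$ for $0<u\le v$. It defines smooth varieties
\[
i:X_\theta=\mu^{-1}(0)^{\theta\text{-st}}/G\hookrightarrow Y_\theta=M^{\theta\text{-st}}/G,
\]
and we put $\sH_\theta(v,w)=H_T(X_\theta)$. We drop $\theta$ for the condition used in the proofs of \cite{B}. Under it, a point is stable if no non-zero graded subspace of $V$ is invariant under the doubled quiver and killed by the map $V\to W$.

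Given $w=w_1+w_2$, let $\C^\times$ scale the second summand of $W$. Its fixed locus in $X_\theta$ is the disjoint union of the products $X_u=X_\theta(u,w_1)\times X_\theta(v-u,w_2)$. Define $Y_u\subset Y_\theta$ in the same way.

\begin{lma}\label{lem:basic}
The $R$-module $\sH_\theta(v,w)$ is free, of finite rank independent of $\theta$. The restriction $\cP(v,w)\to\sH_\theta(v,w)$ is surjective. The push-forwards $i_*$ along $X_\theta\subset Y_\theta$ and $X_u\subset Y_u$ are injective.
\end{lma}

\begin{proof}
By \cite{MN}, the ring $H^*(X_\theta;\Z)$ is generated by tautological classes, so it is even. The torus $T$ contains the dilations of $M$. The corresponding Bia\l ynicki-Birula decomposition writes $H^*(X_\theta;\Z)$ as a sum of evenly shifted cohomology groups of smooth projective varieties. These groups are even, hence torsion free by Poincar\'e duality. The Leray--Hirsch theorem now gives freeness and surjectivity. The ranks agree because the $X_\theta$ are diffeomorphic \cite{Na}.

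The $T$-fixed loci are compact, so we can integrate by localization. If $i_*\alpha=0$, then $\int_{X_\theta}\alpha g=\int_{Y_\theta}(i_*\alpha)g=0$ for all $g\in\cP(v,w)$. The pairing is perfect over the fraction field of $R$, so $\alpha=0$. The same argument applies to $X_u$.
\end{proof}

\subsection{Coefficients}

From now on $k$ is a commutative $R_w$-algebra. Unless we say otherwise, a subscript $k$ denotes base change. If $w=w_1+w_2$, then $R_w=R_{w_1}\otimes R_{w_2}$, so all products specialize to $k$. Multiplicativity over $k$ refers to these specialized products.

For a subtorus $T'\subset T$ and a commutative ring $\Lambda$, the choice $k=H_{T'}(\mathrm{pt};\Lambda)$ gives $\sH_k=H_{T'}(X;\Lambda)$, again by Leray--Hirsch. The setting of \cite{B} is $k=\C[\hbar,a]$ with $t_e=0$.

\section{Framed CoHA}

\subsection{The shuffle product}

The twisted framed CoHA of \cite{B} is $\cP=\bigoplus\cP(v,w)$, with the associative product
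\begin{equation}\label{eq:shuffle}
F_1*F_2=\sm(F_1\otimes F_2)=\mathrm{Shuffle}(\zeta F_1F_2),\qquad
\zeta=\frac{e(M[-1])\,e(\hbar\g[1])}{e(\g[-1])}.
\end{equation}
A variable $s'$ of $F_1$ and a variable $s''$ of $F_2$ at the same vertex contribute $(s''-s'+\hbar)/(s'-s'')$ to $e(\hbar\g[1])/e(\g[-1])$.

Let $\cA(v,w)$ be the $T\times G$-equivariant Borel--Moore homology of $\mu^{-1}(0)$, and let $\iota:\cA\to\cP$ be the push-forward. As in \cite{YZ}, the product lifts to $\cA$. To obtain $\beta_1\star\beta_2$, pull $\beta_1\times\beta_2$ back along $Z\to M[0]$, apply the localized Euler class of the degree one component $\mu[1]:Z\to\hbar\g[1]$, and push forward along $G\times_PZ\to M$. Then $\iota(\beta_1\star\beta_2)=\iota\beta_1*\iota\beta_2$, so $\cI=\iota(\cA)$ is a subalgebra of $\cP$.

By Lemma \ref{lem:basic}, there is a unique map
\[
\rho_\theta:\cI(v,w)\to\sH_\theta(v,w)\qquad\text{with}\qquad F|_{Y_\theta}=i_*\rho_\theta(F).
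\]
It sends $\iota\beta$ to the restriction of $\beta$ to the stable locus. For $g\in\cP(v,w)$ put
\[
E(g)=g\,e(\hbar\g).
\]
The localized Euler class of $\mu$ shows that $E(g)\in\cI$ and $\rho_\theta(E(g))=g|_{X_\theta}$.

\subsection{Degree bounds}

Fix $w$, and let $v=v'+v''$ with $v''\ne0$. Write $s=(s',s'')$, and let $\zeta$ be the kernel for $(v',w)+(v'',0)$. At $z=\infty$ we have $\zeta(s',s''+z)=\pm z^{\dim M[-1]}(1+O(z^{-1}))$, with polynomial coefficients. Define
\[
\delta_{v''}(F)=\left[\frac{F(s',s''+z)}{\zeta(s',s''+z)}\right]_+\in\bigl(\cP(v',w)\otimes\cP(v'',0)\bigr)[z],
\]
where $[\ ]_+$ is the polynomial part in $z$. Let $\cD$ and $\cD_k$ be the common kernels of all $\delta_{v''}$ on $\cP$ and on $\cP_k$. Thus $F\in\cD_k$ means the following: whenever a non-empty set of variables $s$ is translated by $z$, the degree of $F$ in $z$ is less than half the number of weights of $M$ that move. The zero polynomial has degree $-\infty$.

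For $n\ge1$ put
\[
\cU_n=\sum_{|v''|\ge n}\cP(v',w)*\cP(v'',0),\qquad
\Pi_n(F)=\sum_{|v''|=n}\sm\bigl(\delta_{v''}(F)|_{z=0}\bigr),
\]
and define an $R$-linear operator on $\cP(v,w)$ by
\begin{equation}\label{eq:pi}
\pi=(1-\Pi_{|v|})\cdots(1-\Pi_2)(1-\Pi_1).
\end{equation}

\begin{propn}\label{prop:pi}
The operator $\pi$ vanishes on $\cU_1$, and $\pi_k$ is the identity on $\cD_k$.
\end{propn}

\begin{proof}
The second claim is clear. For the first, we show that $(1-\Pi_n)\cU_n\subset\cU_{n+1}$. Let $K\in\cP(u',w)\otimes\cP(u'',0)$, and suppose $|u''|\ge|v''|=n$. We claim that
\begin{equation}\label{eq:mackey}
\delta_{v''}(\sm K)|_{z=0}\equiv\begin{cases}K&u''=v'',\\0&u''\ne v''\end{cases}
\qquad\text{modulo }\cU_1(v',w)\otimes\cP(v'',0).
\end{equation}
Each term of $\sm K$ splits $s'$ into a set $s'_1$ assigned to the framed factor and a set $s'_2$ assigned to the unframed factor. If $s'_2$ is empty, then $u''=v''$ and the term is $\zeta K$.

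Otherwise, fix the splitting of $s'$ and sum over the splittings of $s''$. This sum is a shuffle in $s''$, so it has no poles on the diagonals of $s''$. After translation and division by $\zeta(s',s''+z)$, it equals $\zeta(s'_1,s'_2)$ times a Laurent series in $z^{-1}$. The coefficients of the series are polynomials, symmetric in each of $s'_1$, $s'_2$ and $s''$. Summing over the splittings of $s'$ of a given size therefore produces coefficients in $\cU_1(v',w)\otimes\cP(v'',0)$. This proves \eqref{eq:mackey}.

By associativity, $\sm$ sends the error terms in \eqref{eq:mackey} to $\cU_{n+1}$. Hence $(1-\Pi_n)\sm K\in\cU_{n+1}$. Finally, $\cU_{|v|+1}=0$.
\end{proof}

\subsection{CoHA via strings}

\subsubsection{}
A \emph{string configuration} $n$ of size $v$ is a finite set of strings $b$. Each string has a vertex $i(b)$, a length $n_b\ge0$ and a variable $x_b$, and the lengths at $i$ add up to $v_i$. Up to relabelling and empty strings, $n$ is a multipartition of $v$. We write $F|_n$ for the value of $F$ at the points $x_b+p\hbar$, $0\le p<n_b$.

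Decompose $V=\bigoplus_bV_b$, where $V_b$ has a basis $u_{b,p}$ of weights $x_b+p\hbar$. Let $\omega\in\g$ be the nilpotent element $u_{b,p}\mapsto u_{b,p+1}$. It acts on $N$ and raises weights by $\hbar$. Writing $N^\omega$ for its kernel, set
\begin{equation}\label{eq:C}
L_n=e(N/N^\omega),\qquad C_n=\hbar^{|v|}\,n!\,L_n,\qquad n!=\prod_bn_b! .
\end{equation}
Every linear factor of $L_n$ involves some $t_e$ or some $a_{i,l}$. So $C_n$ is coprime in $R[x]$ to all the forms
\begin{equation}\label{eq:forms}
x_b-x_c+l\hbar,\qquad b\ne c,\quad i(b)=i(c),\quad l\in\Z.
\end{equation}

Regard the coordinate lines of $W$ as strings of length one. Then $N$ is a sum of $\omega$-stable \emph{blocks} $\Hom(V_b,V_c)$. Grade each string by the position $p$. A map that commutes with $\omega$ is determined by the image of $u_{b,0}$. So the kernel of $\omega$ on a block has dimension $\min(n_b,n_c)$ and lies in non-negative degrees. By transposition, $\omega:N[d]\to N[d+1]$ is surjective for $d\ge0$. Hence the weights of $N/N^\omega$ are those of $N[<0]$, together with those of $N[>0]$ lowered by $\hbar$. For the grading by position we thus have
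\begin{equation}\label{eq:L}
L_n=\pm e(M[<0])|_n .
\end{equation}

\begin{defn}
Let $\cS(v,w)$ be the set of $F\in\cP(v,w)$ such that $F_\lambda:=F|_\lambda/C_\lambda$ lies in $R[x]$ for every multipartition $\lambda$ of $v$.
\end{defn}

For example, $E(g)\in\cS$, because it is divisible by $\hbar^{|v|}$ and vanishes at every $\lambda\ne1^v$.

\subsubsection{}
Evaluate \eqref{eq:shuffle} on $n$. A term vanishes if a variable of the first factor exceeds a variable of the second, at the same vertex, by $\hbar$. In the remaining terms the first factor receives an initial segment of each string. Therefore
\begin{equation}\label{eq:stringproduct}
(F*F')_n=\sum_{n'+n''=n}\kappa_{n',n''}\,F_{n'}(x)\,F'_{n''}(x+n'\hbar),\qquad
\kappa_{n',n''}=\frac{C_{n'}(x)\,C_{n''}(x+n'\hbar)}{C_n(x)}\,\zeta|_n .
\end{equation}
Here $n'$ has size $v_1$, the factors $C_{n'}$ and $C_{n''}$ use the framings $w_1$ and $w_2$, and $\zeta$ refers to the splitting into initial and final segments.

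Call a linear form \emph{monic} if some $x_b$ occurs in it with coefficient $\pm1$. A monic form is not a zero divisor in any $k[x]$.

\begin{lma}\label{lem:kappa}
Up to sign, $\kappa_{n',n''}$ is a product of monic linear forms divided by a product of forms \eqref{eq:forms}. In particular, $\cS$ is a subalgebra of $\cP$.
\end{lma}

\begin{proof}
In $e(\hbar\g[1])/e(\g[-1])$, the pairs from two different strings have the required shape. The pairs from one string $b$ give
\[
\prod_{p<n'_b\le q<n_b}\frac{q-p+1}{p-q}=(-1)^{n'_bn''_b}\binom{n_b}{n'_b},
\]
which cancels the factorials. It remains to consider $L_{n'}L_{n''}\,e(M[-1])/L_n$.

Let $U$ be a block, graded by the splitting into segments, and let $U_\chi$ be a weight space. The operator $\omega$ preserves the filtration $U[1]\subset U[0]\oplus U[1]\subset U$. On $U[0]$ it induces the operator $\omega_0$ attached to $n'$ and $n''$. Hence
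\[
\rk(\omega|_{U_\chi})\le\dim U[-1]_\chi+\rk(\omega_0|_{U[0]_\chi})+\dim U[1]_{\chi+\hbar}.
\]
The left side counts the factors $\chi$ that $U$ contributes to $L_n$. The right side counts factors $\pm\chi$ that $U$ contributes to $L_{n'}L_{n''}\,e(M[-1])$. So each block contributes a product of linear forms to the quotient. These are monic unless $U=\End(V_b)$. In that case the contribution has degree
\[
n'_b(n'_b-1)+n''_b(n''_b-1)+2n'_bn''_b-n_b(n_b-1)=0,
\]
so it is $\pm1$.

If $F,F'\in\cS$, the denominator of $(F*F')_n$ divides both $C_n$ and a product of forms \eqref{eq:forms}. It is therefore a unit.
\end{proof}

\begin{defn}
The \emph{string algebra} $\widehat\cP_k$ consists of tuples $(F_\lambda)$. Each $F_\lambda$ lies in the localization of $k[x]$ at the forms \eqref{eq:forms}, and is symmetric in the strings of equal vertex and length. The product is \eqref{eq:stringproduct}.
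\end{defn}

The product makes sense over every $k$ by Lemma \ref{lem:kappa}. It is associative because $\zeta$ is multiplicative in each argument and the factors $C$ telescope. The map $F\mapsto(F_\lambda)$ gives a multiplicative map $\cS_k=\cS\otimes_Rk\to\widehat\cP_k$.

\subsection{A triangular basis}

Order the multipartitions of $v$ lexicographically, after ordering $I$ and padding the partitions with zeros. Put
\[
\Delta_\lambda=\prod_{\{b,c\}}\ \prod_{l=1}^{\lambda_c}(x_c-x_b+l\hbar)\bigl(x_b-x_c+(\lambda_b-\lambda_c+l)\hbar\bigr).
\]
The product runs over unordered pairs of distinct strings at the same vertex, named so that $\lambda_b\ge\lambda_c$. Let $R[x]^\lambda$ be the ring of polynomials that are symmetric in the strings of equal vertex and length.

\begin{propn}\label{prop:basis}
\leavevmode
\begin{enumerate}
\item For each $g\in R[x]^\lambda$ there is $E_\lambda(g)\in\cS(v,w)$ with component $g\Delta_\lambda$ at $\lambda$ and component $0$ at every $\nu>\lambda$. It can be chosen to be a sum of products $E(g_0)*\dots*E(g_l)$ in which only the first factor is framed.
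\item As $\lambda$ varies and $g$ runs through the monomial basis of $R[x]^\lambda$, these elements form an $R$-basis of $\cS(v,w)$. The map $\cS_k\to\widehat\cP_k$ is injective for every $k$.
\item An element $K\in\cP(v',w)\otimes\cP(v'',0)$ lies in $\cS(v',w)\otimes\cS(v'',0)$ if and only if $C_{\lambda'}C_{\lambda''}$ divides $K|_{\lambda',\lambda''}$ for all $\lambda',\lambda''$. The quotients determine an element of this tensor product after any base change.
\end{enumerate}
\end{propn}

\begin{proof}
(1) Let $v^r_i$ be the number of strings of $\lambda$ at $i$ of length greater than $r$. Take $g_r$ of dimension $v^r$ and put $F=E(g_0)*\dots*E(g_l)$. The terms of $F$ correspond to labellings of the variables by $r=0,\dots,l$. Grading $V$ by the labels, such a term is
\[
g_0\cdots g_l\;e(M[<0])\,\frac{e(\hbar\g[\ge0])}{e(\g[<0])}.
\]
It vanishes at $\nu$ unless the labels increase strictly along each string. If they do, each label occurs at most once in a string. The $j$ longest strings of $\nu$ at $i$ then have total length at most $\sum_r\min(j,v^r_i)$, which is the corresponding total for $\lambda$. Hence $\nu\le\lambda$.

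For $\nu=\lambda$ the only surviving labelling is by position, and $e(M[<0])=\pm L_\lambda$ by \eqref{eq:L}. The last fraction telescopes. For strings $b,c$ at the same vertex with $\lambda_b\ge\lambda_c$, put $y=x_c-x_b$. For $0\le q<\lambda_c$ we have
\[
\frac{\prod_{p\le q}(y+(q-p+1)\hbar)}{\prod_{p<q}(y+(q-p)\hbar)}=y+(q+1)\hbar,\qquad
\frac{\prod_{q\le p<\lambda_b}(-y+(p-q+1)\hbar)}{\prod_{q<p<\lambda_b}(-y+(p-q)\hbar)}=-y+(\lambda_b-q)\hbar .
\]
For $b\ne c$ these give $\Delta_\lambda$. For $b=c$ only the first occurs, and it gives $\lambda_b!\,\hbar^{\lambda_b}$. Thus
\[
F_\lambda=\pm\Delta_\lambda\prod_rg_r(x_b+r\hbar:\lambda_b>r).
\]
The products $\prod_rg_r$ span a subring of $R[x]^\lambda$. At each vertex it contains the coefficients of $\prod_{\lambda_b>r}(1+x_b\tau)$ for all $r$, hence also those of the quotients $\prod_{\lambda_b=r+1}(1+x_b\tau)$. So it is all of $R[x]^\lambda$.

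(2) Let $F\in\cS$, and let $\lambda$ be maximal with $F|_\lambda\ne0$. Where a linear factor of $\Delta_\lambda$ vanishes, the strings $b,c$ can be rearranged into strings of lengths $\lambda_b+l$ and $\lambda_c-l$. This gives a larger multipartition, so $F|_\lambda$ vanishes there. The factors of $\Delta_\lambda$ are distinct primes that do not divide $C_\lambda$. Hence $F_\lambda=g\Delta_\lambda$ with $g\in R[x]^\lambda$. Subtracting the corresponding combination of basis elements and repeating, we see that they span.

In a non-trivial $k$-linear combination of these elements, let $\lambda$ be the largest index that occurs. The component at $\lambda$ is $g\Delta_\lambda$ with $g\ne0$. It is non-zero because $\Delta_\lambda$ is a product of monic forms. This proves independence and injectivity.

(3) Order the pairs $(\lambda',\lambda'')$ lexicographically. If $K$ satisfies the divisibility conditions, its largest non-zero value is divisible by $C_{\lambda'}C_{\lambda''}\Delta_{\lambda'}\Delta_{\lambda''}$, as in (2). Both arguments of (2) now apply to the elements $E_{\lambda'}(g')\otimes E_{\lambda''}(g'')$. The converse is clear.
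\end{proof}

We identify $\cS_k$ with its image in $\widehat\cP_k$. It is generated by the elements $E(g)$, as stated in the introduction. In particular $\cS\subset\cI$.

\section{Cohomological stable envelopes}

\subsection{Stable envelopes}\label{sec:stab}

Let $\C^\times$ scale the second summand of $W$, with $M[1]$ attracting. Pulling back along $T\times\C^\times\to T$ turns a class on $X_u$ or $Y_u$ into a polynomial in the equivariant parameter $z$ of $\C^\times$. On tautological classes, this translates by $z$ all the variables $s,a$ of the second factor. Degrees below are taken in $z$.

We use the following facts about $\Stab:H_T(X_{v_1})\to H_T(X_\theta)$ from \cite[Chapter 3]{MO}, normalized as in \cite{B}.
\begin{enumerate}
\item[(a)] It is given by an integral cycle, proper over $X_\theta$ and invariant under the framing symmetries that commute with $\C^\times$. The cycle lies over the full attracting set of $X_{v_1}$. Over the attracting set itself, it is the graph of the limit map.
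\item[(b)] Let $\alpha$ have degree zero. Then $\Stab(\alpha)|_{X_{v_1}}=e(\mathcal N^-)\alpha$, where $\mathcal N^-=M[-1]-\g[-1]-\hbar\g[-1]$. For $u\ne v_1$, the restriction to $X_u$ has degree less than $\frac12\codim X_u$.
\item[(c)] A class supported on the points that have a limit is zero if, on every $X_u$, it has degree less than $\frac12\codim X_u$. This is the uniqueness argument of \cite[Theorem 3.3.4]{MO}.
\item[(d)] The product $\alpha_1\cdot\alpha_2=\Stab(\alpha_1\otimes\alpha_2)$ is associative. This is the triangle lemma.
\end{enumerate}

\subsection{The non-abelian stable envelope}

\subsubsection{}
We recall the construction of \cite{AO}. Add to the framing a copy $V'$ of $V$. A point of $X(v,w+v)$ is a triple $(m,\phi,\phi^*)$, with $m\in M$, $\phi:V\to V'$, $\phi^*:V'\to V$ and $\phi^*\phi=\pm\mu(m)$. The open set where $\phi$ is invertible is isomorphic to $M$, with the framing group of $V'$ acting as $G$. Let $1_v$ be the unit class of the point $X(0,v)$. Then $\psi(\alpha)\in\cP(v,w)$ is the restriction of $\alpha\cdot1_v$ to this open set. By (a), this commutes with passing to a subtorus and with changing coefficients.

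\begin{lma}[cf.\ \cite{AO,BD}]\label{lem:psi}
We have $\psi(\alpha)\in\cI\cap\cD$ and $\rho(\psi(\alpha))=\alpha$.
\end{lma}

\begin{proof}
The function $\phi\phi^*$ is $\C^\times$-invariant and vanishes on $X(v,w)\times X(0,v)$. It therefore vanishes on the full attracting set. Its zero locus meets $M$ in $\mu^{-1}(0)$, so $\psi(\alpha)\in\cI$. If $m\in\mu^{-1}(0)$ is stable, the point $(m,\mathrm{id},0)$ flows to $[m]\in X(v,w)$. Hence $\rho(\psi(\alpha))=\alpha$ by (a).

Let $v=v'+v''$ with $v''\ne0$. By (d), $\alpha\cdot1_v=(\alpha\cdot1_{v'})\cdot1_{v''}$. For the last product, the origin of $M$ lies in the fixed locus $X(v',w+v')\times X(v'',v'')$, which is not the source of the stable envelope. The tangent space at the origin is $M$. So (b) gives $\delta_{v''}(\psi(\alpha))=0$.
\end{proof}

\subsubsection{}
The next result uses the Harder--Narasimhan stratification of $\mu^{-1}(0)$.

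\begin{propn}\label{prop:formula}
For $F\in\cI$ we have $\pi(F)=\psi(\rho(F))$. In particular, the image $\cB$ of $\psi$ equals $\cI\cap\cD$, and
\begin{equation}\label{eq:formula}
\psi(g|_X)=\pi\bigl(g\,e(\hbar\g)\bigr)\qquad\text{for all }g\in\cP(v,w).
\end{equation}
\end{propn}

\begin{proof}
By Proposition \ref{prop:pi} and Lemma \ref{lem:psi}, it suffices to show that $\ker\rho\subset\cU_1$.

For $m\in\mu^{-1}(0)$, let $V''(m)$ be the largest invariant graded subspace killed by $V\to W$. Let $\Sigma_n$ be the closed set where $\dim V''(m)\ge n$. An element of $\ker\rho$ is the push-forward of a Borel--Moore class on $\Sigma_1$. We show by descending induction on $n\ge1$ that classes on $\Sigma_n$ push forward into $\cU_n$.

The set $\Sigma_n\setminus\Sigma_{n+1}$ is the disjoint union, over $|v''|=n$, of the open and closed pieces $G\times_P(Z^\circ\cap\mu^{-1}(0))$. Here $Z$ refers to $(v',w)+(v'',0)$, and $Z^\circ$ is the locus where the quotient representation is stable.

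Take $(m',m'')\in M[0]$ with $m'$ stable. The map $\mu[1]$ is linear on the fibre $M[1]$ over this point. Its cokernel is dual to the stabilizer of the point in $\g[-1]$, that is, to the space of morphisms $m''\to m'$. This space is zero, since the image of a non-zero morphism would destabilize $m'$. Thus $\mu[1]$ is fibrewise surjective on $Z^\circ$, and $Z^\circ\cap\mu^{-1}(0)$ is a vector bundle over $\mu_{v',w}^{-1}(0)^{\mathrm{st}}\times\mu_{v'',0}^{-1}(0)$. By Lemma \ref{lem:basic} and Leray--Hirsch, the piece has equivariant Borel--Moore homology $\sH(v',w)\otimes\cA(v'',0)$.

For $\beta'\in\cA(v',w)$ and $\beta''\in\cA(v'',0)$, the product $\beta'\star\beta''$ is a class on $\Sigma_n$. By the surjectivity just proved, it restricts to $\rho(\iota\beta')\otimes\beta''$ on this piece. It restricts to zero on the other pieces. Since $\rho$ is surjective, every class on $\Sigma_n$ is a sum of such products and of a class on $\Sigma_{n+1}$.
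\end{proof}

\subsection{Multiplicativity}

The following is the multiplicative part of the theorem of \cite{B}; see also \cite{BD,COZZ}. We include a proof for our torus and coefficients.

\begin{propn}\label{prop:mult}
The module $\cB$ is a subalgebra of $\cP$. For $F_j\in\cB(v_j,w_j)$ and generic $\theta$, we have
\[
\rho_\theta(F_1*F_2)=\Stab(\rho_\theta F_1\otimes\rho_\theta F_2).
\]
In particular, $\psi$ is multiplicative.
\end{propn}

\begin{proof}
Translate some variables by $z$. In each term of $F_1*F_2$, the degree of $\zeta$ is half the number of moving weights of $M[1]\oplus M[-1]$. The bounds on $F_1$ and $F_2$ then give $F_1*F_2\in\cI\cap\cD=\cB$.

We may assume that $w_1,w_2\ne0$. The operator $\pi$ commutes with the simultaneous translation of all $s$ and $a$. So by \eqref{eq:formula} and linearity, we may also assume that $F_2$ is invariant under this translation. Put $\gamma=\rho_\theta(F_1*F_2)$ and $\alpha=\rho_\theta F_1\otimes\rho_\theta F_2$.

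Fix $u$. Translate by $z$ the second group of framing weights and a set $B$ of $v-u$ variables, and let $2m$ be the number of weights of $M$ that move. Every term of $F_1*F_2$ has degree less than $m$, with one exception when $u=v_1$, namely the term in which $B$ is the set of variables of $F_2$. Indeed, in any other term either a variable of $F_1$ moves, or a variable of $F_2$ stays fixed. By invariance, the latter amounts to moving it by $-z$.

Now restrict to $Y_u$, and put $\epsilon=e(\hbar\g[1])e(\hbar\g[-1])$. By the excess intersection formula, $F_1*F_2$ becomes $i_*(\epsilon\,\gamma|_{X_u})$. The exceptional term, expanded at $z=\infty$, becomes $i_*(\zeta\alpha)=i_*(\epsilon\,e(\mathcal N^-)\alpha)$. The map $i_*$ is injective and acts coefficientwise in $z$, so it preserves degrees. In particular $\alpha$ has degree zero. The class $\epsilon$ has leading coefficient $\pm1$, so by (b) the class $\gamma-\Stab(\alpha)$ has degree less than
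\[
m-\deg\epsilon=\tfrac12\codim X_u
\]
on $X_u$. Finally, $\gamma$ is supported on points represented in $Z$. These have a limit, because $X_\theta$ is proper over the affine quotient. We conclude by (c).
\end{proof}

\section{Framed semistable CoHA via strings}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $Q$ be any finite quiver.
\begin{enumerate}
\item The map $\psi$ is an isomorphism of algebras $\sH\to\cS\cap\cD$. Its image $\cB(v,w)$ is a direct summand of $\cS(v,w)$, with projector $\pi$.
\item For every commutative $R$-algebra $k$, the induced map $\widehat\psi_k:\sH_k\to\cS_k\subset\widehat\cP_k$ is injective and multiplicative. Its image consists of the tuples $(F_\lambda)\in\cS_k$ such that $\deg_BF_\lambda<d_\lambda(B)$ for all $\lambda$ and all non-empty sets $B$ of strings.
\item For every generic $\theta$, the map $\rho_\theta:\cB\to\sH_\theta$ is an isomorphism of algebras. Hence (1) and (2) hold for its inverse $\psi_\theta$.
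\end{enumerate}
\end{thm}

Since $\cB=\cI\cap\cD$, the map $\psi_\theta$ is the only one with the support, degree and normalization properties of Lemma \ref{lem:psi}.

\subsection{Proof of Theorem \ref{thm:main}: Step one}

We first show that $\pi$ preserves $\cS$. Let $F\in\cS(v,w)$, let $\lambda',\lambda''$ be multipartitions of $v',v''$, and let $\lambda$ be their union. Let $B$ be the set of strings of $\lambda''$, and let $N^{\mathrm{mov}}$ be the sum of the blocks whose weights move with $B$. Then
\[
C_\lambda=C_{\lambda'}\,C_{\lambda''}\,e\bigl(N^{\mathrm{mov}}/(N^{\mathrm{mov}})^\omega\bigr),
\]
where $C_{\lambda''}$ is unframed and hence invariant under translation. The degree of $\zeta$ in $z$ is $\dim N^{\mathrm{mov}}$, and $\dim(N^{\mathrm{mov}})^\omega=d_\lambda(B)$. It follows that
\begin{equation}\label{eq:delta}
\frac{\delta_{v''}(F)|_{\lambda',\lambda''}}{C_{\lambda'}C_{\lambda''}}
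=\bigl[F_\lambda(x',x''+z)\,\sigma(z)\bigr]_+,\qquad \sigma(z)=\pm z^{-d_\lambda(B)}\bigl(1+O(z^{-1})\bigr),
\end{equation}
where $\sigma\in R[x]((z^{-1}))$ does not depend on $F$. By Proposition \ref{prop:basis}(3), we obtain a map
\begin{equation}\label{eq:deltaS}
\delta_{v''}:\cS(v,w)\to\bigl(\cS(v',w)\otimes\cS(v'',0)\bigr)[z].
\end{equation}
Since $\cS$ is an algebra, each $\Pi_n$ preserves $\cS$. So does $\pi$, and
\begin{equation}\label{eq:error}
F-\pi(F)\in\sum_{v''\ne0}\cS(v',w)*\cS(v'',0)\qquad\text{for }F\in\cS(v,w).
\end{equation}

By Proposition \ref{prop:basis}, we have $E(\cP)\subset\cS\subset E(\cP)+\cU_1$. Proposition \ref{prop:pi} and \eqref{eq:formula} then give $\pi(\cS)=\cB$. Thus $\cB\subset\cS\cap\cD$. Conversely, $\pi$ fixes $\cS\cap\cD$ pointwise, so $\cS\cap\cD\subset\cB$ and $\pi$ projects $\cS$ onto $\cB$. The map $\psi$ is injective by Lemma \ref{lem:psi} and multiplicative by Proposition \ref{prop:mult}. This proves (1).

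\subsection{Proof of Theorem \ref{thm:main}: Step two}

By (1), the map $\sH_k\to\cS_k$ is split injective, with image $\pi_k(\cS_k)$. The map $\cS_k\to\widehat\cP_k$ is injective by Proposition \ref{prop:basis}(2). Both maps are multiplicative.

Consider the base changes to $k$ of the maps \eqref{eq:deltaS}. They vanish on the image of $\sH_k$, because they do so over $R$. Conversely, an element of $\cS_k$ killed by all of them is fixed by $\pi_k$, so it lies in the image of $\sH_k$.

By Proposition \ref{prop:basis}(3), an element is killed by these maps exactly when the right side of \eqref{eq:delta} vanishes over $k$ for all $\lambda',\lambda''$. The leading coefficient of $\sigma$ is a unit, so this says that $\deg_BF_\lambda<d_\lambda(B)$. This proves (2).

\subsection{Proof of Theorem \ref{thm:main}: Step three}

Take $k=R/(\hbar)$. Over this ring the shifts in \eqref{eq:stringproduct} disappear, and $e(M[-1])=(-1)^{\dim M[1]}e(M[1])$. By the proof of Lemma \ref{lem:kappa}, the factorials and the terms involving $\g$ contribute to $\kappa$ the sign $(-1)^{v_1\cdot v_2}$. Hence $\widehat\cP_k$ is commutative up to the sign $(-1)^{\dim M[1]}$. Since $\cS_k$ embeds in it, for $F'\in\cS(v',w)$ and $F''\in\cS(v'',0)$ we get
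\[
F'*F''\equiv\pm F''*F'\pmod{\hbar\cS}.
\]

The class $F'*F''$ is supported on representations with a subrepresentation of dimension $(v'',0)$. The class $F''*F'$ is supported on those with a quotient of that dimension. If $v''\ne0$, one of these two loci is $\theta$-unstable, according to the sign of $\theta\cdot v''$. In either case $\rho_\theta(F'*F'')\in\hbar\sH_\theta$. By \eqref{eq:formula} and \eqref{eq:error},
\[
\rho_\theta(\psi(g|_X))\equiv\rho_\theta(E(g))=g|_{X_\theta}\pmod{\hbar\sH_\theta}.
\]
Lemma \ref{lem:basic} and the graded Nakayama lemma show that $\rho_\theta:\cB(v,w)\to\sH_\theta(v,w)$ is surjective. These modules are free of the same finite rank, so it is bijective. It is multiplicative by Proposition \ref{prop:mult}. \qed

\subsection{Application: Absence of zero divisors}

\begin{cor}\label{cor:domain}
Let $k$ be a domain, and let $\alpha_j\in\sH_k(v_j,w_j)$ be non-zero for $j=1,2$. Then $\Stab(\alpha_1\otimes\alpha_2)\ne0$. In particular, for every field $\Lambda$, the algebra $\bigoplus_{v,w}H^*(X(v,w);\Lambda)$ with the stable envelope product is a domain.
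\end{cor}

\begin{proof}
Let $\lambda'$ and $\lambda''$ be the largest multipartitions at which $\widehat\psi(\alpha_1)$ and $\widehat\psi(\alpha_2)$ are non-zero. Let $\lambda=\lambda'+\lambda''$, added part by part. Sorting the lengths at each vertex can only increase a configuration in the lexicographic order. So a non-zero term of \eqref{eq:stringproduct} at $\lambda$ has $n'\le\lambda'$ and $n''\le\lambda''$. Since $n'+n''=\lambda$, both are equalities. This single term is non-zero by Lemma \ref{lem:kappa}. The last claim follows by taking leading terms for an additive total order on the pairs $(v,w)$.
\end{proof}

\subsection{Application: The kernel and the image of $\psi$}

\subsubsection{}
For $F\in\cS(v,w)$ write $\bar F=\hbar^{-|v|}F$, which is the component $F_{1^v}$. This gives a multiplicative map $\cS_k\to\cP_k$. Composing with $\widehat\psi_k$, we obtain $\bar\psi_k$, and $\psi_k=\hbar^{|v|}\bar\psi_k$.

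Let $J$ be the set of vertices that carry a loop $e$ with $t_e\in\{0,\hbar\}$ in $k$. Given $(v,w)$, we form a quiver $Q^\flat$ as follows. At each $i\in J$, delete one such loop, and replace $i$ by $v_i$ vertices of dimension one, each with framing $W_i$. Replace each remaining arrow by one arrow for every choice of copies of its endpoints. All copies keep their weights in $k$.

A superscript $\flat$ marks the objects attached to $Q^\flat$. The group $\Gamma=\prod_{i\in J}S_{v_i}$ permutes the new vertices. It acts on $\cP^\flat_k$ and $\sH^\flat_k$, and $\cP_k(v,w)=(\cP^\flat_k)^\Gamma$.

\begin{thm}\label{thm:kernel}
\leavevmode
\begin{enumerate}
\item Suppose that $v_i!\prod_{e:i\to i}t_e(t_e-\hbar)$ is not a zero divisor in $k$ whenever $v_i\ge2$. Then $\bar\psi_k$ is injective on $\sH_k(v,w)$.
\item Let $k$ be a domain containing $\Q$. Then $g|_X\mapsto g|_{X^\flat}$ is a well-defined surjection $\sH_k(v,w)\to(\sH^\flat_k)^\Gamma$, and its kernel is $\ker\bar\psi_k$.
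\item Suppose in addition that no loop at a vertex outside $J$ has weight in $\Z\hbar$. Then the image of $\bar\psi_k$ is
\[
\{F\in\cD_k:\ F|_\lambda\in L_\lambda\,k[x]\text{ for all }\lambda\}.
\]
\end{enumerate}
\end{thm}

Parts (2) and (3) apply to every quiver for the cotangent torus and all its subtori, with rational or complex coefficients.

\begin{proof}
(1) Let $\lambda$ have a string $b$ of length $n\ge2$ at the vertex $i$. Cut it into strings of lengths $n-1$ and $1$ to get $\nu$, and set the variable of the short string equal to $x_b+(n-1)\hbar$. For $F\in\cS$ we then have $C_\nu F_\nu=C_\lambda F_\lambda$, and
\[
C_\lambda/C_\nu=n\,e(N^{\omega_\nu})/e(N^{\omega_\lambda}).
\]
The factors that are not monic come from the blocks $\End(V_c)$ attached to loops, and they cancel for $c\ne b$. On $\End(V_b)$, the kernel of $\omega_\lambda$ has the weights $t_e+l\hbar$ for $0\le l<n$. The kernel of $\omega_\nu$ has these weights and two more, $t_e$ and $t_e-\hbar$. Hence
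\[
f\,F_\nu=f'\cdot n\prod_{e:i\to i}t_e(t_e-\hbar)\cdot F_\lambda,
\]
where $f$ and $f'$ are products of monic forms that do not depend on $F$. This identity persists in $\cS_k$. There $F_\nu=0$ implies $F_\lambda=0$. By induction, $F_{1^v}=0$ implies that all components vanish, and Theorem \ref{thm:main}(2) applies.

(2) In any dimension, put $\Omega=\prod_{i\in J}\prod_{p\ne q}(s_{i,p}-s_{i,q}+\hbar)$. For two variables $s',s''$ at $i\in J$, the deleted loop and the terms involving $\g$ contribute to $\zeta$ the factor
\[
(s'-s'')(s'-s''+\hbar)\,\frac{s''-s'+\hbar}{s'-s''}=(s'-s''+\hbar)(s''-s'+\hbar).
\]
This is also their contribution to $\Omega$. Therefore, in $\cP_k$,
\begin{equation}\label{eq:flat}
\overline{E(g)}=\Omega\,\overline{E^\flat(g)},\qquad(\Omega f')*(\Omega f'')=\Omega\sum f'*^\flat f'',
\end{equation}
where the sum runs over the ways of distributing the new vertices between the two factors. As $\cS$ is generated by the $E(g)$, every $\bar F$ with $F\in\cS_k$ is divisible by $\Omega$.

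Write $\bar\psi_k(g|_X)=\Omega f$. By \eqref{eq:formula}, \eqref{eq:error} and \eqref{eq:flat}, the difference $f-\overline{E^\flat(g)}$ lies in the $k$-span of $\cU_1^\flat$. Under any translation of variables, the degree of $\Omega$ is half the number of moving weights of the deleted loops and their duals. So $f\in\cD^\flat_k$. Proposition \ref{prop:pi} and \eqref{eq:formula} for $Q^\flat$ now give
\[
\bar\psi_k(g|_X)=\Omega\,\pi^\flat_k\bigl(\overline{E^\flat(g)}\bigr)=\Omega\,\bar\psi_k^\flat(g|_{X^\flat}).
\]
The vertices of $Q^\flat$ of dimension at least two lie outside $J$, so $\bar\psi^\flat_k$ is injective by (1). Hence $\bar\psi_k(g|_X)=0$ if and only if $g|_{X^\flat}=0$. Surjectivity onto the invariants follows from Lemma \ref{lem:basic} by averaging over $\Gamma$.

(3) The image lies in the stated set, since $\bar F|_\lambda=\lambda!\,L_\lambda F_\lambda$ for $F\in\cS_k$.

For the converse, first consider the quiver on $I$ with no arrows and no framing. There $\cS\otimes_\Z\Q=\hbar^{|v|}\cP\otimes_\Z\Q$, so Proposition \ref{prop:basis} gives a triangular basis of the symmetric polynomials over $k$. It follows that if $F\in\cP_k$ and $\lambda$ is maximal with $F|_\lambda\ne0$, then $\Delta_\lambda$ divides $F|_\lambda$.

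Return to $Q$. Let $F$ satisfy the divisibility conditions, and let $\lambda$ be maximal with $F|_\lambda\ne0$. Then $L_\lambda\ne0$. A string of length at least two at $i$ contributes $t_e(t_e-\hbar)$ to $L_\lambda$ for each loop $e$ at $i$. So all strings at vertices of $J$ have length one, and the loops at these vertices contribute nothing to $L_\lambda$. By the assumption on the other loops, no prime factor of $\Delta_\lambda$ divides $L_\lambda$. Thus $F|_\lambda=gL_\lambda\Delta_\lambda$ with $g$ symmetric.

Subtract $\overline{E_\lambda(g)}/\lambda!$ and repeat. We find that $F=\bar K$ for some $K\in\cS_k$. If also $F\in\cD_k$, then $F=\pi_k(F)=\overline{\pi_k(K)}$ lies in the image of $\bar\psi_k$.
\end{proof}

\subsubsection{}
Neither the loop weights nor the factorials can be dropped from Theorem \ref{thm:kernel}(1).

\begin{exa}\label{ex:loop}
Let $i$ carry a loop, and let $v,w$ be supported at $i$, with $v_i=2$ and $w_i=1$. Consider
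\[
F=\hbar^2(2a-s_1-s_2-\hbar)\prod_{e:i\to i}t_e(t_e-\hbar).
\]
It is linear in $s$, so it lies in $\cD$. Moreover $F(x,x+\hbar)=C_{(2)}$, so it lies in $\cS$. Hence $F=\psi(\alpha)$ for a class $\alpha$ with $\widehat\psi(\alpha)_{(2)}=1$. This class is non-zero over every non-zero ring $k$, whereas $\psi_k(\alpha)=0$ as soon as $t_e=0$ for a loop at $i$. Together with Theorem \ref{thm:kernel}(1), this shows that \emph{for the cotangent torus and complex coefficients, $\psi$ is injective if and only if $Q$ has no loops}.

For the Jordan quiver, $X$ is the Hilbert scheme of two points in $\C^2$ and $\alpha=c_1(V)-2a$. Indeed, $F=e(\hbar\g)\alpha$ at both fixed points, where $(s_1,s_2)$ is $(a,a+t)$ or $(a,a+\hbar-t)$. For general $(v,w)$ and $t=0$ we have $X^\flat=(T^*\mathbb P^{w-1})^v$, so $\psi$ has rank $\binom{v+w-1}{v}$. On the Hilbert scheme of $v$ points this rank is one, while the rank of the cohomology is the number of partitions of $v$.
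\end{exa}

\begin{exa}
Let $Q$ have one vertex and no arrows, and let $v=w=p$ be prime. Then $X$ is a point, and its unit class is the product of $p$ copies of the unit class of $X(1,1)$. At $\hbar=a=0$, formula \eqref{eq:shuffle} gives $\bar\psi(1)=\pm p!\,(s_1\cdots s_p)^{p-1}$. This vanishes modulo $p$, while $\widehat\psi(1)_{(p)}=\pm1$.
\end{exa}

\end{document}
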